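\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{D^{(1)}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\overline\Delta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Completeness without regularity]{Completeness without regularity for
algebras of differentiable functions on compact plane sets}
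\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46J10; Secondary 30E10, 46E25}

\begin{abstract}
Dales and Feinstein conjectured that the normed algebra $\DD(X)$ of continuously
complex-differentiable functions on a plane continuum $X$ is complete only when
$X$ is pointwise regular. We disprove this conjecture: $\DD(X)$ can be complete
even though $X$ is not rectifiably connected. One counter-example is the closure
of a domain, and has holes which accumulate at just one point; another has empty
interior.

We also prove that the conjecture is true for all sets with finitely many holes
and for all sets of zero area, and that completeness always forces $X$ to be
locally connected.

Our construction answers a second question of Dales and Feinstein, on
$\F$-derivatives, and gives a bounded domain of infinite interior diameter on
which each analytic function with bounded derivative is bounded.
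\end{abstract}

\maketitle

\section{Introduction}
\noindent
All compact plane sets in this paper are non-empty. A \emph{continuum} is a
connected, compact plane set with at least two points, a \emph{domain} is a
connected, open subset of $\C$, and a \emph{hole} of a compact plane set $X$ is a
bounded component of $\C\setminus X$.

The continuously complex-differentiable functions on a perfect, compact plane set
$X$ form a normed algebra $\DD(X)$. An argument of Dales and Davie \cite{DD} shows
that this algebra is complete when $X$ is pointwise regular, that is, when each
$z\in X$ can be joined to the other points $w\in X$ by paths in $X$ of length at
most $k_z|z-w|$. Dales and Feinstein conjectured that the converse holds for every
continuum \cite[\S1 and \S11, Question 1]{DF}. They confirmed this in several cases,
among them Jordan arcs and star-shaped sets.

Later work supported the conjecture. Frerick, Loosveldt, and Wengenroth \cite{FLW}
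proved its analogue for real differentiability on compact subsets of $\R^d$.
Smith, Stolyarov, and Volberg \cite{SSV} showed that integration is a bounded
operator on $H^\infty(\Omega)$, for a simply connected domain $\Omega$, exactly when
$\Omega$ has finite interior diameter. Recently MacMahon \cite[Theorem 1.2]{Mac}
proved that the geodesic distance between two points $p$ and $q$ of a simply
connected domain is comparable, with absolute constants, to the supremum of
$|f(p)-f(q)|$ over the analytic functions $f$ with $|f'|\leq1$. The conjecture for
sets without holes follows quickly from this.

We shall show that, nevertheless, the conjecture is false. The main step is
Theorem \ref{links}, which says that there is no comparison of MacMahon's type
with a constant valid for all sets. From this we obtain, in Theorem \ref{main}, a
bounded domain with closure $X$ such that $\DD(X)$ is complete, and yet one point
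of $X$ cannot be joined to any other by a rectifiable path. There is also such a
continuum with empty interior. The same construction gives a negative answer to
both parts of \cite[\S11, Question 6]{DF}.

We shall then prove that every counter-example must have positive area
(Theorem \ref{area-zero}) and infinitely many holes (Theorem \ref{finite-holes}).
In particular the conjecture holds for the `Superman sets' of \cite{DF}, which have
no holes; this settles the remaining part of Question 1. Our examples show that
the hypothesis of zero area cannot be weakened to that of empty interior, and that
the holes cannot be allowed to accumulate at even one point. For arbitrary
continua, completeness does imply the variant of pointwise regularity in which
lengths of paths are replaced by diameters of connected sets (Theorem \ref{turning}).

\section{Preliminary concepts and results}
\noindent
We write $\Delta(p,r)$ and $\cD(p,r)$ for open and closed discs, $Z$ for the
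coordinate function, and $|f|_X$ for the supremum of $|f|$ on $X$.

Let $X$ be a perfect, compact plane set. Then $\DD(X)$ consists of the functions
$f:X\to\C$ such that
\[
f'(z)=\lim_{w\to z,\ w\in X}\frac{f(w)-f(z)}{w-z}
\]
exists for each $z\in X$ and $f'$ is continuous. Its norm is $\|f\|=|f|_X+|f'|_X$.

\begin{definition}
Let $X$ be a compact plane set, and let $z,w\in X$. The \emph{geodesic distance}
$\delta_X(z,w)\in[0,\infty]$ is the infimum of the lengths of the paths in $X$ from
$z$ to $w$. The set $X$ is \emph{pointwise regular} if, for each $z\in X$, there is
a constant $k_z$ with $\delta_X(z,w)\leq k_z|z-w|$ for all $w\in X$. It is
\emph{uniformly regular} if one constant serves for all $z$. When $X$ is perfect, we
also set
\[
\rho_X(z,w)=\sup\{|f(z)-f(w)|:f\in\DD(X),\ |f'|_X\leq1\}\in[0,\infty]\,.
\]
\end{definition}

By the fundamental theorem of calculus for rectifiable paths
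\cite[Theorem 3.3]{BF},
\[
|z-w|\leq\rho_X(z,w)\leq\delta_X(z,w)\,.
\]
Both $\rho_X$ and $\delta_X$ satisfy the triangle inequality, and neither increases
when $X$ is enlarged. A similarity of the plane multiplies both by its ratio; for
reflections, consider the function $z\mapsto\overline{f(\bar z)}$. If $X$ is
pointwise regular, then $\delta_X$ is bounded. A finite union of pointwise regular
sets is pointwise regular provided that it is connected \cite[\S2]{DF}.

The three parts of the next result are \cite[Proposition 2.7]{DF},
\cite[Theorem 2.3]{BF}, and \cite[Corollary 9.4]{DF}, respectively.

\begin{proposition}\label{known}
Let $X$ be a perfect, compact plane set.
\begin{enumerate}
\item[(i)] If $X$ is a finite union of pointwise regular sets, then $\DD(X)$ is
complete.
\item[(ii)] If $\DD(X)$ is complete, then $X$ has finitely many components.
\item[(iii)] Suppose that $X$ is a continuum. Then $\DD(X)$ is complete if and only
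if, for each $z\in X$, there is a constant $A_z$ such that
$\rho_X(z,w)\leq A_z|z-w|$ for all $w\in X$. \qed
\end{enumerate}
\end{proposition}

When $\rho_X$ is bounded, the inequality in (iii) need be checked only for $w$
near $z$.

The following lemma comes from applying Ascoli's theorem to paths parametrized with
constant speed.

\begin{lemma}\label{lsc}
Let $(X_n)$ be a decreasing sequence of compact plane sets with intersection $X$.
Suppose that $z_n,w_n\in X_n$, that $z_n\to z$, and that $w_n\to w$. Then
$\delta_X(z,w)\leq\liminf_n\delta_{X_n}(z_n,w_n)$. \qed
\end{lemma}

We shall use Cauchy's theorem on thin rectangles. So that our sets have empty
interior, we replace the rectangles by Swiss cheeses.

\begin{lemma}\label{cheese}
Let $Q$ be a closed rectangle, and let $\eta>0$. Then there is a uniformly regular,
compact set $P$ with empty interior such that $\partial Q\subseteq P\subseteq Q$ and
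\[
\left|\int_{\partial Q}f(z)\dd z\right|\leq\eta\,|f'|_P\quad(f\in\DD(P))\,.
\]
\end{lemma}

\begin{proof}
Choose open discs $\Delta_k$, with radii $r_k$, whose closures are pairwise disjoint
subsets of the interior of $Q$, whose union is dense in $Q$, and such that
$\sum r_k<\infty$ and $2\pi^2\sum r_k^2\leq\eta$. Set $P=Q\setminus\bigcup\Delta_k$.
By replacing chords of the discs with circular arcs, we see that $P$ is uniformly
regular. Hence each $f\in\DD(P)$ is a uniform limit on $P$ of rational functions with
poles off $P$ (\cite[Lemma 1.5]{DD}; see \cite[Proposition 3.1]{DF}). It follows that
$\int_{\partial Q}f=\sum_k\int_{\partial\Delta_k}f$. On $\partial\Delta_k$, the
function $f$ differs from a constant by at most $\pi r_k|f'|_P$, and so the
$k^{\rm th}$ term has modulus at most $2\pi^2r_k^2|f'|_P$.
\end{proof}

\section{Comparison of the two distances}
\noindent
In this section we shall show that $\delta_X$ can be arbitrarily large in comparison
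with $\rho_X$.

\begin{definition}
Let $z$ and $w$ be distinct points of $\C$, and let $U$ be an open set. A
\emph{connector from $z$ to $w$ in $U$} is a pointwise regular, compact set $Y$ with
empty interior such that $\{z,w\}\subseteq Y\subseteq U\cup\{z,w\}$. A \emph{link} is
a connector $L$ from $0$ to $1$ in the strip $\{0<\re z<1\}$. We write
$\delta(L)=\delta_L(0,1)$ and $\rho(L)=\rho_L(0,1)$.
\end{definition}

Thus $1\leq\rho(L)\leq\delta(L)<\infty$ for each link $L$, and $[0,1]$ is a link.

\begin{lemma}\label{subst}
Let $J$ be a polygonal Jordan arc of length $\ell$ from $z$ to $w$, and let $U$ be an
open set containing $J\setminus\{z,w\}$. Let $L$ be a link, let $0<s<\ell$, and let
$\eta>0$. Then there is a connector $Y$ from $z$ to $w$ in $U$ such that
\[
\delta_Y(z,w)=s\delta(L)+\ell-s\,,\qquad\rho_Y(z,w)\leq s\rho(L)+\ell-s\,,
\]
and such that $\rho_Y\leq s\rho(L)+\ell-s+\eta$ on $Y\times Y$.
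\end{lemma}

\begin{proof}
Choose a closed segment in the relative interior of each edge of $J$, so that these
segments have total length $s$. Divide each of them into $n$ equal parts, and replace
each part $[a,b]$ by $a+(b-a)L$. Apart from its endpoints, this copy of $L$ lies in the
open strip perpendicular to $[a,b]$, and it is within distance $O(1/n)$ of $[a,b]$.
Thus, for large $n$, the copies lie in $U$, and together with the remaining subarcs of
$J$ they form a chain in which consecutive members share just one endpoint and other
pairs are disjoint. Let $Y$ be the union of the chain. Geodesic distances add along
the chain, $\rho_Y$ satisfies the triangle inequality, and each copy has geodesic
diameter $O(1/n)$. The result follows.
\end{proof}

We now set
\[
K=\sup\{\delta(L)/\rho(L):L\text{ is a link}\}\geq1\,.
\]
In the case where $K<\infty$, we also set
\[
\alpha=\inf\{K\rho(L)-\delta(L):L\text{ is a link}\}\,,
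\]
so that $0\leq\alpha\leq K-1$. The next lemma says that a connector can then be given a
large, prescribed geodesic length while $K\rho-\delta$ remains almost as small as
possible.

\begin{lemma}\label{equalize}
Suppose that $K<\infty$, and let $\eps>0$. Then there exists $t>0$ with the following
property. Whenever $0<|z-w|\leq3$ and $U$ is an open set containing the open segment
$(z,w)$, there is a connector $Y$ from $z$ to $w$ in $U$ with
\begin{equation}\label{connector}
\delta_Y(z,w)\geq t\quad\text{and}\quad K\rho_Y(z,w)\leq t+\alpha|z-w|+\eps\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose a link $L_1$ with $K\rho(L_1)\leq\delta(L_1)+\alpha+\eps/9$, set
$t=3\delta(L_1)$, and then choose a link $L_2$ with
$K\rho(L_2)\leq(1+\eps/(3t))\,\delta(L_2)$.

We may suppose that $z=0$ and $w=\ell\in(0,3]$. Take $\sigma>0$ with $2\sigma<\ell$ and
$2K\sigma\leq\eps/3$. Set $s_1=\ell-2\sigma$, and define $s_2>0$ by
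\[
s_1\delta(L_1)+s_2\delta(L_2)=t\,.
\]
Let $U_1$ and $U_2$ be the parts of $U$ on which the real part lies in
$(0,\ell-\sigma)$ and in $(\ell-\sigma,\ell)$, respectively. Set $J_1=[0,\ell-\sigma]$.
By replacing the middle third of $[\ell-\sigma,\ell]$ with a fine zigzag of suitable
slope, we obtain a polygonal Jordan arc $J_2$ from $\ell-\sigma$ to $\ell$ which has
length $s_2+\sigma$ and which lies in $U_2$ apart from its endpoints.

For $k=1,2$, apply Lemma \ref{subst} to $J_k$, $U_k$, $L_k$, and $s_k$, and let $Y$ be
the union of the two resulting connectors. These meet only at $\ell-\sigma$, and so
$\delta_Y(0,\ell)=t+2\sigma$. Also
\[
K\rho_Y(0,\ell)\leq s_1\Big(\delta(L_1)+\alpha+\frac\eps9\Big)
+s_2\delta(L_2)\Big(1+\frac\eps{3t}\Big)+2K\sigma\leq t+\alpha\ell+\eps\,.\qedhere
\]
\end{proof}

We shall use these connectors to force every path to cross a long, folded band of
width $h$. The crossing adds $h$ to the geodesic distance. However, by Cauchy's
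theorem, the average change across the band of a function with bounded derivative
is only of order $h^2$.

\begin{theorem}\label{links}
For each $M>0$, there is a link $L$ with $\delta(L)>M\rho(L)$.
\end{theorem}

\begin{proof}
Assume that $K<\infty$. Set $h=1/(20K)$, and take $t$ from Lemma \ref{equalize} with
$\eps=h^2$. Then choose $N,m\in\N$ with $Nh\geq2(t+6)$ and $m\geq h^{-2}$, and set
$W=(4N+1)h$.

\smallskip
\emph{Step 1: construction of a cell $\Gamma$} (see Figure \ref{cell}).
For $1\leq j\leq2N$, set
\[
Q_j=[0,1]\times[(2j-1)h,2jh]\,,
\]
and let $P_j\subseteq Q_j$ be given by Lemma \ref{cheese} with $\eta=h^2/2$. For
$0\leq k\leq2N$, the $k^{\rm th}$ \emph{gap} is the strip $\{2kh<\im z<(2k+1)h\}$. For
$1\leq j<2N$, join $P_j$ to $P_{j+1}$ by a vertical segment across the $j^{\rm th}$
gap, lying on $\re z=1$ when $j$ is odd and on $\re z=0$ when $j$ is even. Let $S$ be
the union of these segments and the sets $P_j$. Set
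\[
B^-=\{-1\}\times[0,W]\,,\qquad B^+=\{2\}\times[0,W]\,.
\]

One horizontal side of $Q_j$ borders an odd gap. Let $y_j^-$ be the height of this
side, and let $b_j^-$ be the point of $B^-$ on the central line of that gap. The other
horizontal side borders an even gap, and we define $y_j^+$ and $b_j^+\in B^+$
similarly. Thus $y_j^+-y_j^-=(-1)^jh$. For $1\leq l\leq m$, set
\[
x_l=\frac{l-1/2}{m}\,,\qquad a_{jl}^\pm=x_l+\ii y_j^\pm\,.
\]
We have $|a_{jl}^--b_j^-|\leq1+x_l+h^2/8$ and $|a_{jl}^+-b_j^+|\leq2-x_l+h^2/8$. So each
of these distances is at most $3$, and
\begin{equation}\label{straight}
|a_{jl}^--b_j^-|+|a_{jl}^+-b_j^+|\leq3+h^2\,.
\end{equation}

Each open segment $(b_j^-,a_{jl}^-)$ lies in the part of an odd gap where
$-1<\re z<1$, and each open segment $(b_j^+,a_{jl}^+)$ lies in the part of an even gap
where $0<\re z<2$. These parts miss $S\cup B^-\cup B^+$, and the segments in any one gap
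leave a common endpoint in different directions. So we may enclose all the open
segments in pairwise disjoint, thin, open rhombi contained in these parts of the gaps.
In each rhombus, choose a connector $Y_{jl}^\pm$ from $b_j^\pm$ to $a_{jl}^\pm$
satisfying (\ref{connector}). Set
\[
\Gamma^\pm=B^\pm\cup\bigcup_{j,l}Y_{jl}^\pm\,,\qquad\Gamma=\Gamma^-\cup S\cup\Gamma^+\,.
\]
Then $\Gamma$ is pointwise regular and has empty interior. It lies in the strip
$\{-1\leq\re z\leq2\}$, and it meets the edges of this strip exactly in $B^-$ and $B^+$.

\begin{figure}[htb]
\begin{tikzpicture}[x=3.1cm,y=0.42cm]
\foreach \y in {1,3,5,7}{\filldraw[fill=gray!30] (0,\y) rectangle (1,\y+1);}
\draw[thick] (1,2)--(1,3) (0,4)--(0,5) (1,6)--(1,7);
\draw[thick] (-1,0)--(-1,9) (2,0)--(2,9);
\foreach \x in {0.25,0.75}{
\draw[dashed] (\x,2)--(-1,2.5)--(\x,3) (\x,6)--(-1,6.5)--(\x,7);
\draw[dashed] (\x,1)--(2,0.5) (\x,4)--(2,4.5)--(\x,5) (\x,8)--(2,8.5);}
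\node[left] at (-1,4.5) {$B^-$};
\node[right] at (2,4.5) {$B^+$};
\node at (0.5,1.5) {\scriptsize $P_1$};
\node at (0.5,7.5) {\scriptsize $P_{2N}$};
\end{tikzpicture}
\caption{The cell $\Gamma$, drawn with $N=m=2$; the dashed lines stand for connectors}
\label{cell}
\end{figure}

\smallskip
\emph{Step 2: each path in $\Gamma$ from $B^-$ to $B^+$ has length at least $2t+h$.}
The compact sets $\Gamma^-$ and $\Gamma^+$ are disjoint. So the path meets $S$, and its
first point in $S$ is one of the points $a_{jl}^-$. Between its last previous visit to
$B^-$ and this point, it runs through a connector from end to end. Similarly, its last
point in $S$ is one of the points $a_{j'l'}^+$, after which it runs through another
connector. The heights of these two points of $S$ are distinct integer multiples of
$h$, and the assertion follows from (\ref{connector}).

\smallskip
\emph{Step 3: an estimate for averages.}
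Let $f\in\DD(\Gamma)$ with $|f'|_\Gamma\leq1$, and set
$\Phi^\pm(f)=(2N)^{-1}\sum_{j=1}^{2N}f(b_j^\pm)$. We \emph{claim} that
\begin{equation}\label{average}
K\,|\Phi^+(f)-\Phi^-(f)|\leq2t+3\alpha+h/2\,.
\end{equation}

Let $u_j$ and $v_j$ be the midpoints of the left and right sides of $Q_j$, and set
\[
I_j=\int_0^1\big(f(x+\ii y_j^+)-f(x+\ii y_j^-)\big)\dd x\,.
\]
The integral of $f$ around $\partial Q_j$ has modulus at most $h^2/2$. Replacing $f$ on
a vertical side of $Q_j$ by its value at the midpoint changes this integral by at most
$h^2/4$. Hence
\begin{equation}\label{cauchy}
\big|I_j-(-1)^j\,\ii h\,(f(v_j)-f(u_j))\big|\leq h^2\,.
\end{equation}
The set $S$ contains $[v_j,v_{j+1}]$ for odd $j$, and $[u_j,u_{j+1}]$ for even $j<2N$.
Each of these segments has length $2h$, and so, by grouping terms in pairs,
\[
\Big|\sum_{j=1}^{2N}(-1)^j(f(v_j)-f(u_j))\Big|\leq4Nh+|f(u_{2N})-f(u_1)|\,.
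\]
To estimate the last term, we travel from $u_1$ along $\partial Q_1$ to $a_{1,1}^-$,
through a connector to $B^-$, along $B^-$, and then in the same way to $u_{2N}$. By
(\ref{connector}), the values of $f$ at the two ends of a connector differ by at most
$t+4$. Thus
\[
|f(u_{2N})-f(u_1)|\leq2(t+6)+W\leq6Nh\,.
\]
It now follows from (\ref{cauchy}) that $(2N)^{-1}|\sum_jI_j|\leq6h^2$. The integrand of
$I_j$ has Lipschitz constant at most $2$, and so $I_j$ differs from its Riemann sum at
the points $x_l$ by at most $1/m\leq h^2$. Therefore
\begin{equation}\label{band}
\Big|\frac1{2Nm}\sum_{j,l}\big(f(a_{jl}^+)-f(a_{jl}^-)\big)\Big|\leq7h^2\,.
\end{equation}
On the other hand, (\ref{connector}) and (\ref{straight}) show that, for all $j$ and $l$,
\begin{align*}
K|f(a_{jl}^-)-f(b_j^-)|+K|f(b_j^+)-f(a_{jl}^+)|&\leq2t+\alpha(3+h^2)+2h^2\\
&\leq2t+3\alpha+3Kh^2\,.
\end{align*}
We average this over $j$ and $l$, and combine it with (\ref{band}). Since $10Kh^2=h/2$,
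we obtain (\ref{average}).

\smallskip
\emph{Step 4: a row of cells.}
Let $n\in\N$. Set $\Gamma_1=\Gamma$, and let $\Gamma_{k+1}$ be the reflection of
$\Gamma_k$ in its right-hand edge. Set $p=-2$, $q=3n$, and
\[
Y=[p,p+1]\cup\Gamma_1\cup\dots\cup\Gamma_n\cup[q-1,q]\,.
\]
A path in $Y$ from $p$ to $q$ crosses each cell, and so $\delta_Y(p,q)\geq n(2t+h)$ by
Step 2.

Let $f\in\DD(Y)$ with $|f'|_Y\leq1$. The estimate (\ref{average}) holds in each cell, and
neighbouring cells define the same average on their common edge, because the reflection
fixes this edge pointwise. The first and last averages are within $1+W$ of $f(p)$ and
$f(q)$, respectively. Hence
\[
K\rho_Y(p,q)\leq n(2t+3\alpha+h/2)+2K(1+W)\,.
\]
Since $(Y-p)/(q-p)$ is a link, the definition of $\alpha$ gives
\[
\alpha\leq\frac{n(3\alpha-h/2)+2K(1+W)}{3n+2}\,.
\]
Letting $n\to\infty$, we find that $\alpha\leq\alpha-h/6$, a contradiction. Thus
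$K=\infty$.
\end{proof}

\section{The counter-examples}
\noindent
We shall now assemble infinitely many links into one continuum.

\begin{lemma}\label{block}
Let $I=(x,y)$ be a bounded interval in $\R$, and set $d=y-x$. Then there is a connector
$Y_I$ from $x$ to $y$ in $I\times(-d,d)$ such that $\delta_{Y_I}(x,y)\geq2$ and
\[
\rho_{Y_I}(x,w)\leq6(\re w-x)\,,\quad\rho_{Y_I}(w,y)\leq6(y-\re w)\quad(w\in Y_I)\,.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{links}, there is a link $L$ with $\delta(L)\geq8\rho(L)/d$. Apply
Lemma \ref{subst} to the closed middle third $J$ of $I$, with $s=d/(4\rho(L))$, with
$\eta=d/3$, and with $U$ equal to the part of $I\times(-d,d)$ over the interior of $J$.
The resulting connector has geodesic distance at least $2$ between its endpoints, and its
$\rho$-diameter is at most $d$. Form $Y_I$ by adding the two closed outer thirds of $I$, so
that $\rho_{Y_I}\leq2d$. If $w$ is in the left-hand third, then $\rho_{Y_I}(x,w)=w-x$;
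otherwise $\re w-x\geq d/3$. This gives the first estimate, and the second is similar.
\end{proof}

Let $E$ be a closed, nowhere dense subset of $[0,1]$ which contains $0$ and $1$. We set
\[
X_E=E\cup\bigcup\{Y_I:I\text{ is a component of }[0,1]\setminus E\}\,.
\]
Each $Y_I$ is a continuum with empty interior which joins the endpoints of $I$, and its
diameter is at most three times the length of $I$. It follows that $X_E$ is a continuum
with empty interior.

\begin{proposition}\label{XE}
We have $\rho_{X_E}(x,w)\leq6|x-w|$ for all $x\in E$ and $w\in X_E$, and $\DD(X_E)$ is
complete.
\end{proposition}

\begin{proof}
Take $f\in\DD(X_E)$ with $|f'|_{X_E}\leq1$, and take $x,y\in E$ with $x<y$. Let $c$ be the
largest point of $E\cap[x,y]$ such that $|f(c)-f(x)|\leq6(c-x)$. Assume that $c<y$. Then
there exists $c'\in E\cap(c,y]$ with $|f(c')-f(c)|\leq6(c'-c)$. Indeed, this follows from
Lemma \ref{block} if $c$ is the left endpoint of a component of $[0,1]\setminus E$, and
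from the inequality $|f'(c)|\leq1$ otherwise. This contradicts the choice of $c$, and so
$c=y$.

This proves the estimate for $w\in E$. For $w\in Y_I$, we pass through the endpoint of $I$
which is nearer to $x$, and use Lemma \ref{block}.

In particular, $\rho_{X_E}$ is bounded. Each point of $X_E\setminus E$ has one of the
pointwise regular sets $Y_I$ as a neighbourhood in $X_E$. Thus
Proposition \ref{known}(iii) applies.
\end{proof}

We can now disprove the conjecture.

\begin{theorem}\label{main}
There is a continuum $X$, with $0\in X$, such that $\DD(X)$ is complete and
\[
\delta_X(0,w)=\infty\quad(w\in X\setminus\{0\})\,.
\]
In particular, $X$ is not pointwise regular. Moreover, we may arrange either of the
following:
\begin{enumerate}
\item[(i)] $X$ has empty interior;
\item[(ii)] $X$ is the closure of a bounded domain $\Omega$, and each neighbourhood of $0$
contains all but finitely many of the holes of $X$.
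\end{enumerate}
\end{theorem}

\begin{proof}
Take $E=\{0\}\cup\{2^{-n}:n\geq0\}$. For $n\in\N$, let $Y_n$ be the connector attached to
$(2^{-n},2^{1-n})$, and set $T_n=\{2^{-n}\leq\re z\leq2^{1-n}\}$, so that
$X_E\cap T_n=Y_n$. A path in $X_E$ from $0$ to another point crosses infinitely many of
the strips $T_n$, and each crossing has length at least $2$. So $X=X_E$ gives (i).

For (ii), we thicken this set. By Lemma \ref{lsc}, there exists $\theta_n>0$ such that
each path in $T_n$ which joins the two edges of $T_n$ and stays within distance $\theta_n$
of $X_E$ has length at least $1$. Set
\[
r_n=\min\{2^{-n-2},\theta_1,\dots,\theta_{n+1}\}\,,
\]
and cover $Y_n$ by finitely many open discs of radius $r_n$ with centres in $Y_n$; we say
that these discs have \emph{generation} $n$. The union $\Omega$ of the discs of all
generations is a bounded domain, and its closure $X$ consists of $0$ and the corresponding
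closed discs.

A closed disc of generation $n$ lies in the open right half-plane, and it meets $T_k$ only
if $|k-n|\leq1$. So $X\cap T_k$ is within distance $\theta_k$ of $X_E$, and it follows as
before that $\delta_X(0,w)=\infty$ for $w\neq0$.

Suppose that $w$ lies in a closed disc of generation $n$ with centre $c$. Then
$|w|\geq3r_n$, and so, by Proposition \ref{XE},
\[
\rho_X(0,w)\leq6|c|+r_n\leq6|w|+7r_n\leq9|w|\,.
\]
In particular, $\rho_X$ is bounded. Near a point $z\in X\setminus\{0\}$, the set $X$
coincides with a finite union of closed discs containing $z$, and so $\rho_X(z,w)=|z-w|$
for $w$ near $z$. By Proposition \ref{known}(iii), $\DD(X)$ is complete.

Finally, for each $r>0$, the set $X\cup\cD(0,r)$ is a finite union of closed discs, and so
it has finitely many holes. Each hole of $X$ which is not a subset of $\cD(0,r)$ contains
one of these.
\end{proof}

A simply connected domain of infinite interior diameter always carries an unbounded
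analytic function with bounded derivative (\cite[Theorem 1.1]{SSV},
\cite[Theorem 1.1]{Mac}). This is not true of all domains.

\begin{corollary}
There is a bounded domain $\Omega$, with infinite diameter in its geodesic metric, such
that each analytic function on $\Omega$ with bounded derivative is bounded.
\end{corollary}

\begin{proof}
Let $\Omega$ be as in the proof of Theorem \ref{main}. A path in $\Omega$ from $2^{-n}$ to
$1$ has length at least $n$. Suppose that $f$ is analytic on $\Omega$ with $|f'|\leq1$. By
Lemma \ref{block}, we have $|f-f(1)|\leq6$ on $\bigcup_nY_n$, and hence $|f-f(1)|\leq7$ on
$\Omega$.
\end{proof}

We recall some terms from \cite[\S5]{DF}. A compact plane set $X$ is
\emph{semi-rectifiable} if its rectifiable Jordan arcs have dense union. Let $\F$ be the
family of all rectifiable paths in $X$ with no constant subpath. Then $\DD_\F(X)$ consists
of the functions $f\in C(X)$ for which there exists $g\in C(X)$ such that $\int_\gamma g$
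is the increment of $f$ along $\gamma$ for each $\gamma\in\F$. For semi-rectifiable $X$,
this is a Banach algebra, with norm $|f|_X+|g|_X$, which contains $\DD(X)$ isometrically.
Question 6 of \cite{DF} asks whether $\DD(X)$ is always dense in $\DD_\F(X)$, and whether
the two are equal when $\DD(X)$ is complete; the first part is raised again in \cite{CFM}.

\begin{corollary}
There is a semi-rectifiable continuum $X$ such that $\DD(X)$ is a complete, proper
subalgebra of $\DD_\F(X)$.
\end{corollary}

\begin{proof}
Let $E$ be the Cantor middle thirds set, and set $X=X_E$. Then $\DD(X)$ is complete, and $X$
is semi-rectifiable because $\bigcup_IY_I$ is dense. Set $f(z)=c(\re z)$, where $c$ is the
Cantor function. The projection onto $\R$ of a rectifiable path in $X$ is an interval which
contains only finitely many components of $[0,1]\setminus E$, and so its interior misses
$E$. Thus $f$ is constant along each such path, and $f\in\DD_\F(X)$, with $g=0$. But
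$f(0)=0$ and $f(3^{-n})=2^{-n}$, and so $f$ is not differentiable at $0$.
\end{proof}

\section{Necessary conditions for completeness}
\noindent
We now turn to results in the positive direction. In this section, $C$ denotes an absolute
constant whose value may change at each occurrence.

Let $\nu$ be a complex measure with compact support. Its Cauchy transform
$\widehat\nu=\nu*(\pi Z)^{-1}$ satisfies $\db\widehat\nu=\nu$, and its Beurling transform is
the distribution $\B\nu=\partial\widehat\nu$. Thus $\db\B\nu=\partial\nu$ and, off the
support of $\nu$,
\[
\B\nu(\zeta)=-\frac1\pi\int\frac{\dd\nu(z)}{(\zeta-z)^2}\,.
\]
We shall use the weak-type inequality of Calder\'on and Zygmund \cite[Chapter II]{Stein}:
for smooth functions $g$ with compact support,
\begin{equation}\label{weak}
\area\{|\B g|>s\}\leq C\|g\|_1/s\quad(s>0)\,.
\end{equation}
Fix a smooth, radial function $\varphi\geq0$, with integral $1$ and support in
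$\Delta(0,1)$. A subscript $\eps$ will denote convolution with $\eps^{-2}\varphi(Z/\eps)$.
By the mean-value property, $\B\nu_\eps(\zeta)=\B\nu(\zeta)$ whenever $\zeta$ has distance
greater than $\eps$ from the support of $\nu$. So (\ref{weak}) also holds, with $\|\nu\|$
on the right, for $\B\nu$ off this support.

\begin{lemma}\label{measure}
Let $X$ be a continuum, and let $p,q\in X$ be distinct points with
$\rho:=\rho_X(p,q)<\infty$. Let $\kappa$ be the measure $u\mapsto u(q)-u(p)$, and let $\tau$
be the measure ${\rm d}z$ on the segment from $p$ to $q$. Then there is a measure $\mu$ on
$X$, with $\|\mu\|\leq\rho$, such that the distribution
\[
\Lambda=\B\nu-\bar\tau\,,\quad\text{where}\quad\nu=\mu-\tau\,,
\]
is supported on $X$ and satisfies $\db\Lambda=\partial\mu+\kappa$. Also
$\|\tau\|\leq\rho$ and $\|\nu\|\leq2\rho$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is a measure $\mu$ on $X$ with $\|\mu\|\leq\rho$ such
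that $\int f'\dd\mu=f(q)-f(p)$ for all $f\in\DD(X)$. We have
$\kappa=-\partial\tau-\db\bar\tau$. This gives the formula for $\db\Lambda$, and it shows
that $\Lambda=\B\mu+\widehat\kappa$. For $\zeta\notin X$, the choice
$f=1/(\pi(\zeta-Z))$ gives $-\B\mu(\zeta)=\widehat\kappa(\zeta)$, and so $\Lambda$ vanishes
off $X$. Finally, $\|\tau\|=|p-q|\leq\rho$.
\end{proof}

\begin{theorem}\label{turning}
There is an absolute constant $C_0$ such that, for each continuum $X$, all $p,q\in X$, and
all $r>C_0\rho_X(p,q)$, the points $p$ and $q$ lie in the same component of
$X\cap\cD(p,r)$. In particular, $X$ is locally connected whenever $\DD(X)$ is complete.
\end{theorem}

\begin{proof}
Suppose that $p$ and $q$ do not lie in one component of $X\cap\cD(p,r)$; we must show that
$r\leq C\rho$, where $\rho=\rho_X(p,q)$. We may suppose that $\rho\leq r$, so that
$q\in\cD(p,r)$. Then $X\cap\cD(p,r)$ is the union of disjoint, compact sets $F_1$ and $F_2$,
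with $p\in F_1$ and $q\in F_2$. Choose a smooth function $\chi:\C\to[0,1]$ which is $1$ near
$F_1$ and $0$ near $F_2$. With the notation of Lemma \ref{measure}, set
\[
H=\chi\Lambda_\eps-\B(\chi\mu_\eps)\,,
\]
where $\eps<r/4$ is so small that $\chi$ is constant on the $2\eps$-neighbourhood of each of
$F_1$ and $F_2$. In $\Delta(p,3r/4)$, the function $\chi$ is locally constant near the
supports of $\Lambda_\eps$ and $\mu_\eps$, and so on this disc
\[
\db H=\chi\kappa_\eps=-\eps^{-2}\varphi((Z-p)/\eps)\,.
\]
Thus $H$ is analytic on $\{r/4<|z-p|<3r/4\}$ and, by Green's theorem, its integral around
the circle $\{|z-p|=r/2\}$ is $-2\ii$.

By (\ref{weak}) and Chebyshev's inequality, $\area\{|H|>s\}\leq C\rho/s$ for all $s>0$.
Hence the integral of $|H|^{1/2}$ over each disc of radius $r/4$ is at most $C\rho^{1/2}r$.
Since $|H|^{1/2}$ is subharmonic on the annulus, we have $|H|\leq C\rho/r^2$ on the circle.
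So $2\leq C\rho/r$, as required.

If $\DD(X)$ is complete, it now follows from Proposition \ref{known}(iii) that the component
of $p$ in $X\cap\cD(p,r)$ is a neighbourhood of $p$ in $X$ for all $p\in X$ and $r>0$. Thus
$X$ is locally connected.
\end{proof}

The next proof uses the splitting which is familiar from Cotlar's inequality. Its last
paragraph is an argument of H\"ormander, as used in \cite[\S3]{FLW}.

\begin{theorem}\label{area-zero}
Let $X$ be a continuum of zero area. Then $\delta_X\leq C\rho_X$. In particular, $\DD(X)$ is
complete if and only if $X$ is pointwise regular.
\end{theorem}

\begin{proof}
Take distinct $p,q\in X$ with $\rho=\rho_X(p,q)<\infty$, and use the notation of
Lemma \ref{measure}. The set $F=X\cup[p,q]$ supports $\nu$ and has zero area, and $\B\nu=0$
off $F$.

Fix $w\in\C$ and $\eps>0$. Let $\nu'$ be the restriction of $\nu$ to $\Delta(w,2\eps)$, and
set $\nu''=\nu-\nu'$. Then $\B\nu''_\eps(w)=\B\nu''(w)$, and
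$|\B\nu'_\eps(w)|\leq C\|\nu'\|/\eps^2$ because $\B\varphi$ is bounded. By the weak-type
inequality, there exists $\zeta\in\Delta(w,\eps)\setminus F$ with
\[
|\B\nu''(\zeta)|=|\B\nu'(\zeta)|\leq C\|\nu'\|/\eps^2\,.
\]
Also $|\B\nu''(w)-\B\nu''(\zeta)|\leq C\eps\int|z-w|^{-3}\dd|\nu''|(z)$. Together, these
estimates give
\[
|\B\nu_\eps(w)|\leq C\int\frac{\eps}{(\eps+|z-w|)^3}\dd|\nu|(z)\,.
\]
Integrating with respect to $w$, we see that $\|\B\nu_\eps\|_1\leq C\rho$, and hence that
$\|\Lambda_\eps\|_1\leq C\rho$, for all $\eps>0$. So $\Lambda$ is a measure on $X$ with
$\|\Lambda\|\leq C\rho$. For each function $u$ which is smooth near $X$, we now have
\begin{equation}\label{real}
|u(q)-u(p)|=\left|\int\partial u\dd\mu-\int\db u\dd\Lambda\right|\leq C\rho\,|\nabla u|_X\,.
\end{equation}

Let $v$ be the geodesic distance from $p$ in the open $2\eps$-neighbourhood of $X$, and set
$u=v_\eps$. Then $u$ is smooth near $X$, and $|\nabla u|\leq1$ and $|u-v|\leq\eps$ on $X$.
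By (\ref{real}), $v(q)\leq C\rho+2\eps$. Letting $\eps\to0$ and using Lemma \ref{lsc}, we
obtain $\delta_X(p,q)\leq C\rho$. The final assertion follows from Proposition \ref{known}.
\end{proof}

\section{Sets with finitely many holes}
\noindent
The following lemma is MacMahon's theorem \cite[Theorem 1.2]{Mac}; the underlying idea is
already in \cite{SSV}. We include a short version of his proof.

\begin{lemma}\label{sc}
Set $C_1=2\e^{32}$. Let $\Omega$ be a bounded, simply connected domain, and let $p$ and $q$
be distinct points of $\Omega$. Then there are an analytic function $f$ on $\Omega$ with
$|f'|\leq1$ and a path in $\Omega$ from $p$ to $q$ of length at most $C_1|f(q)-f(p)|$.
\end{lemma}

\begin{proof}
Let $\phi$ map the strip $\{|\im\zeta|<1\}$ conformally onto $\Omega$, with $\phi(a)=p$ and
$\phi(b)=q$ for some real numbers $a<b$. By Bieberbach's inequality, $|\phi''/\phi'|\leq4$ on
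$\R$, and so $\omega=|\phi'|/\phi'$ has Lipschitz constant at most $4$ on $\R$. The entire
function
\[
G(\zeta)=\frac8{\sqrt{2\pi}}\int_\R\omega(x)\,\e^{-32(\zeta-x)^2}\dd x
\]
satisfies $|G|\leq\e^{32}$ on the strip and $|G-\omega|\leq1/2$ on $\R$. Let $f$ be a
primitive of $\e^{-32}\,G\circ\phi^{-1}$. Then
\[
\e^{32}\re(f(q)-f(p))=\int_a^b\re(G\phi')\dd x\geq\frac12\int_a^b|\phi'|\dd x\,,
\]
and the last integral is the length of a path from $p$ to $q$.
\end{proof}

\begin{corollary}\label{pc}
Let $Y$ be a compact plane set without holes, and let $p$ and $q$ lie in the same component
of $Y$. Suppose that $|P(q)-P(p)|\leq M$ for each polynomial $P$ with $|P'|_Y<1$. Then
$\delta_Y(p,q)\leq C_1M$.
\end{corollary}

\begin{proof}
Let $Y_n$ be the polynomially convex hull of the closed $1/n$-neighbourhood of $Y$. These
sets decrease to $Y$, and the components of their interiors are simply connected. Apply
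Lemma \ref{sc} to the component of the interior of $Y_n$ which contains $p$ and $q$, and
extend $f$ by $0$ to the other components. By Runge's theorem, $f$ is a uniform limit of
polynomials on a neighbourhood of $Y$, and so $|f(q)-f(p)|\leq M$. Thus
$\delta_{Y_n}(p,q)\leq C_1M$, and Lemma \ref{lsc} applies.
\end{proof}

To pass to sets with holes, we need to control periods. Let $a_1,\dots,a_n$ be points of
distinct holes of a continuum $X$, and set
\[
g_\lambda=\sum_{j=1}^n\frac{\lambda_j}{Z-a_j}\quad(\lambda\in\C^n)\,.
\]

\begin{lemma}\label{periods}
Suppose that $\DD(X)$ is complete. Then there is a constant $A$ such that
\[
\max_j|\lambda_j|\leq A\,|f'+g_\lambda|_X\quad(f\in\DD(X),\ \lambda\in\C^n)\,.
\]
\end{lemma}

\begin{proof}
Fix $z_0\in X$. By Proposition \ref{known}(iii), there is a constant $A_0$ with
\begin{equation}\label{osc}
|f-f(z_0)|_X\leq A_0|f'|_X\quad(f\in\DD(X))\,.
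\end{equation}
Since $\DD(X)$ is complete, it follows that $\mathcal R=\{f':f\in\DD(X)\}$ is closed in
$C(X)$. It is therefore enough to show that the linear map
$\lambda\mapsto g_\lambda+\mathcal R$ from $\C^n$ to $C(X)/\mathcal R$ is injective.

Assume that $f'=g_\lambda$, where $f\in\DD(X)$ and $\lambda\neq0$. After multiplying by a
constant, we may suppose that $\beta=\re\lambda\neq0$. Near each point of $X$, the function
$k=f-\sum_j\lambda_j\log(Z-a_j)$, formed with local branches of the logarithms, has
derivative $0$. The same is then true of $\im k$. Set
\[
u=\ii\im f+\sum_j\overline{\lambda_j}\log|Z-a_j|\,.
\]
Locally we have $u=\ii\im k+\sum_j\beta_j\log(Z-a_j)$. So $u\in\DD(X)$, with $u'=g_\beta$ and
$\re u=\sum_j\beta_j\log|Z-a_j|$.

By Dirichlet's approximation theorem, there are $N\in\N$ and $m\in\Z^n\setminus\{0\}$ such
that $N\beta-m$ is as small as we wish. The function $F=\e^{Nu}\prod_j(Z-a_j)^{-m_j}$ belongs
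to $\DD(X)$, and
\[
|F|=\prod_j|Z-a_j|^{N\beta_j-m_j}\,,\qquad F'=F\,g_{N\beta-m}\,.
\]
Thus we can arrange that $|F|$ is uniformly close to $1$ and that $F'$ is uniformly close to
$0$. By (\ref{osc}), $F(X)$ then lies in a disc which misses $0$. Hence $F$, and so also
$\prod_j(Z-a_j)^{m_j}$, has a continuous logarithm on $X$.

This is impossible, by a classical argument of Borsuk. Indeed, take $j$ with $m_j\neq0$, and
let $U$ be the hole containing $a_j$. The other factors are zero-free on $\overline U$, and
the logarithm extends continuously from $\partial U$ to $\overline U$. So the restriction of
$(Z-a_j)^{m_j}$ to $\C\setminus U$ has a continuous, zero-free extension to $\C$, although its
winding number on large circles is $m_j$.
\end{proof}

\begin{theorem}\label{finite-holes}
Let $X$ be a continuum with finitely many holes. Then $\DD(X)$ is complete if and only if $X$
is pointwise regular.
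\end{theorem}

\begin{proof}
One implication is Proposition \ref{known}(i). Suppose that $\DD(X)$ is complete, and choose
one point $a_j$ in each hole. Fix $p\in X$, and take $r>0$ such that $\cD(p,2r)$ contains none
of the points $a_j$. The constants $A_1$ and $A_2$ below depend only on these choices.

Each rational function $g$ with poles among the points $a_j$ and $\infty$ has the form
$f'+g_\lambda$, where $f$ is rational with poles off $X$. By Lemma \ref{periods}, both
$\max_j|\lambda_j|$ and $|f'|_X$ are at most a constant multiple of $|g|_X$. Since $g_\lambda$
is analytic on $\cD(p,2r)$, Proposition \ref{known}(iii) gives
\begin{equation}\label{integral}
\left|\int_\gamma g\right|\leq A_1|g|_X|q-p|
\end{equation}
for each $q\in X\cap\Delta(p,r)$ and each rectifiable path $\gamma$ from $p$ to $q$ in
$\Delta(p,r)$.

Let $X_0$ be the component of $p$ in $X\cap\cD(p,r/2)$. By Theorem \ref{turning}, $X_0$ is a
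neighbourhood of $p$ in $X$. Take $q\in X_0$. The set $Y=X\cap\cD(p,2r)$ has no holes, because
each component of $\C\setminus X$ meets $\C\setminus\cD(p,2r)$.

Let $P$ be a polynomial with $|P'|_Y<1$, and set $V=\{z\in\C:|P'(z)|<1\}$. We apply
Vitushkin's localization method \cite[Chapter II, \S1]{Gam} to $P'$. Fix a smooth function
$\psi:\C\to[0,1]$ which is $1$ on $\Delta(p,r)$ and has compact support in $\Delta(p,2r)$. Let
$k$ be the Cauchy transform of the function which is $P'\,\db\psi$ on $V$ and $0$ elsewhere.
Then $k$ is continuous on $\C$ and analytic on $\Delta(p,r)$, and $|k|\leq A_2$, where $A_2$
does not depend on $P$. The function
\[
g=\psi P'-k
\]
is analytic on $V$ and off the support of $\psi$, and hence on a neighbourhood of $X$. Also
$|g|_X\leq1+A_2$.

By exhausting each component of $\C\setminus X$ with connected sets, we see that $X$ has
arbitrarily small compact neighbourhoods, each of whose holes contains some $a_j$. So, by
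Runge's theorem, $g$ is a uniform limit on some neighbourhood of $X$ of rational functions of
the kind considered above. Since $X_0$ is connected, there is a polygonal path $\gamma$ from
$p$ to $q$ which lies both in this neighbourhood and in $\Delta(p,r)$. Thus (\ref{integral})
holds for $g$ and $\gamma$, and
\[
|P(q)-P(p)|=\left|\int_\gamma g+\int_{[p,q]}k\right|\leq\big(A_1(1+A_2)+A_2\big)|q-p|\,.
\]
By Corollary \ref{pc},
\[
\delta_X(p,q)\leq\delta_Y(p,q)\leq C_1\big(A_1(1+A_2)+A_2\big)|q-p|\quad(q\in X_0)\,.
\]

An estimate of this form holds near each $p\in X$. Since $X$ is compact and connected,
$\delta_X$ is bounded, and so $X$ is pointwise regular.
\end{proof}

\begin{corollary}
Let $X$ be a perfect, compact plane set which has zero area or has finitely many holes. Then
$\DD(X)$ is complete if and only if $X$ is a finite union of pointwise regular sets.
\end{corollary}

\begin{proof}
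Suppose that $\DD(X)$ is complete. By Proposition \ref{known}(ii), $X$ has finitely many
components. Each component $X'$ is then a continuum which is open in $X$, and $\DD(X')$ is
complete. Each hole of $X'$ contains a hole of $X$, and so either Theorem \ref{area-zero} or
Theorem \ref{finite-holes} applies to $X'$. The converse is Proposition \ref{known}(i).
\end{proof}

\section{Open questions}
\noindent
Our results leave the following questions about continua $X$ unanswered.
\begin{enumerate}
\item Suppose that $\rho_X(z,w)\leq A|z-w|$ for all $z,w\in X$, with a single constant $A$.
Must $X$ be uniformly regular?
\smallskip
\item Suppose that $\DD(X)$ is complete. Must $X$ contain a rectifiable arc?
\smallskip
\item Let $K_n$ be the supremum of $\delta(L)/\rho(L)$ over the links with at most $n$ holes.
By Corollary \ref{pc}, $K_0$ is finite. Is each $K_n$ finite and, if so, how does it depend
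on $n$? The proof of Theorem \ref{links} is indirect, and gives no rate.
\end{enumerate}

\end{document}
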